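# Sharp higher-order Sobolev trace inequalities without the Einstein condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Case proved sharp Sobolev trace inequalities for powers of the weighted Laplacian on the half-space. Flynn, Lu and Yang extended his theory to Poincaré–Einstein manifolds. We remove the Einstein condition at every order. We construct conformally covariant boundary operators with a symmetric Dirichlet form for every GJMS operator on every manifold with boundary, and for the weighted GJMS operators on every smooth γ-admissible space. We then prove that Case's inequality holds on all these compact spaces with exactly the Euclidean constants, up to a lower-order remainder. One ingredient is the Hebey–Vaugon theorem for all real orders.

## 1. Introduction

### 1.1 Previous results

Let γ>0 be a non-integer. On $\mathbb R^{n+1}_+$, Case [C3] constructed boundary operators for the $(\lfloor\gamma\rfloor+1)$-st power of a weighted Laplacian. He proved that they are conformally covariant and give a symmetric Dirichlet form, and he deduced a sharp Sobolev trace inequality [C3, Theorem 6.4]. He conjectured that such operators exist for the (weighted) GJMS operators on general manifolds with boundary. The best results I know of are as follows.

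* **Einstein interiors.** Flynn, Lu and Yang [FLY] obtained the operators and the energy inequality on Poincaré–Einstein manifolds for γ<n/2. They obtained the sharp $L^p$ inequalities on the ball and the half-space.
* **General interiors, no weight.** Branson and Gover [BG] obtained a symmetric form outside the critical dimension. In the critical dimension this was known through order four (see [C2]), and at order six under conditions on the boundary [CL]. Gover and Peterson [GP] constructed boundary operators in all cases. The symmetry of their form was left open; see [CL, §1].
* **General interiors, with weight.** Case [C1] constructed the operators on γ-admissible spaces for γ<2.
* **The exact Euclidean trace constant on general manifolds.** This is known for first-order energies, by Li and Zhu [LZ] and Jin and Xiong [JX].
* **The exact Sobolev constant on closed manifolds.** This is due to Hebey and Vaugon [HV] at order one, Hebey [H] at order two, and Carletti and Zeitler, independently, at integer orders (see [Ca]). For orders in (0,1), there is a version on conformal infinities of Poincaré–Einstein manifolds [C1, §1], and there are versions with an ε-loss in the constant (see [TY]).

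### 1.2 Setting

Let $(\overline X,g)$ be a smooth compact Riemannian manifold of dimension $n+1\ge3$, with interior $X$ and boundary $M$. Let $r$ be smooth, positive in $X$, and equal near $M$ to the distance from $M$. In a collar,
$$g=dr^2+h_r,\qquad h_r\sim h+rh_{(1)}+r^2h_{(2)}+\cdots .$$
Put
$$k=\lfloor\gamma\rfloor+1,\quad m=2k-1-2\gamma\in(-1,1),\quad w=\gamma-\tfrac n2,\quad d\mu=r^m dv_g,\quad g_+=r^{-2}g .$$
Let $L$ be the weighted GJMS operator of order $2k$ of $(g,r)$; see §2. On the half-space it is $(-\Delta-mr^{-1}\partial_r)^k$. For $m=0$ it is the GJMS operator of $g$. We assume one of the following.

**(U)** $m=0$, the metric $g$ is arbitrary, and either $n$ is even or $2k\le n+1$. This is the range in which the GJMS operators exist for all metrics.

**(W)** $m\ne0$, and $h_{(j)}=0$ for odd $j<2\gamma$.

Condition (W) is Case's γ-admissibility [C1, §2], for smooth data and written in a geodesic representative. Other representatives are handled by conformal rescaling. Section 6 shows that the condition cannot simply be dropped.

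In case (U), a *conformal change* is $\hat g=e^{2\omega}g$ with arbitrary $\omega\in C^\infty(\overline X)$. In case (W), it is $(\hat g,\hat r)=(e^{2\omega}g,e^\omega r)$, where $\hat r$ is again the distance from $M$ near $M$. Here $\omega|_M$ is arbitrary.

Set
$$\mathcal I=\{|\gamma-2i|:0\le i<k\},\qquad \mathcal A=\{\gamma\pm\nu:\nu\in\mathcal I\}=\{2i,\ 1-m+2i:0\le i<k\}.$$
Let $\mathcal C$ be the space of $u\in C^\infty(\overline X)+r^{1-m}C^\infty(\overline X)$ such that
$$u=\sum_{a\in\mathcal A}r^au_a+o(r^{2\gamma}),\qquad u_a\in C^\infty(M).$$
In case (U), $\mathcal C=C^\infty(\overline X)$. For $\nu\in\mathcal I$ define
$$\kappa_\nu=2\nu\prod_{\nu'\in\mathcal I\setminus\{\nu\}}(\nu'^2-\nu^2),\qquad \sigma_\nu=2^{-2\nu}\frac{\Gamma(-\nu)}{\Gamma(\nu)},\qquad c_\nu=-\kappa_\nu\sigma_\nu .$$
The set $\mathcal I$ has exactly one point in each interval $(i,i+1)$, $0\le i<k$. Hence $c_\nu>0$.

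For $0<\nu<n/2$, the Sobolev exponent and Lieb's sharp constant [L] are
$$q_\nu=\frac{2n}{n-2\nu},\qquad S_\nu=\frac{\Gamma(\frac n2+\nu)}{\Gamma(\frac n2-\nu)}\operatorname{Vol}(S^n)^{2\nu/n}.$$
We write $\Lambda=(1-\Delta_h)^{1/2}$ and $\|f\|_{H^s(M)}=\|\Lambda^sf\|_{L^2}$. The symbol $\oint$ denotes integration over $(M,h)$.

A differential operator on $M$ is *natural of weight $j$* if in every chart it equals $\sum b_\alpha\partial^\alpha$, where $b_\alpha$ is a universal polynomial in $h^{-1}$ and the $\partial^\beta h_{(i)}$, homogeneous of degree $j-|\alpha|$. Here $h_{(0)}=h$, and $\partial^\beta h_{(i)}$ has degree $|\beta|+i$. Such an operator is zero unless $j\in\mathbb N_0$.

A *monic system* is a family $(B_a)_{a\in\mathcal A}$ of the form
$$B_au=u_a+\sum_{b<a}T_{ab}u_b,$$
with $T_{ab}$ natural of weight $a-b$. It is *covariant* if $\hat B_au=e^{(w-a)\omega}B_a(e^{-w\omega}u)$ under conformal changes.

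### 1.3 Results

**Theorem 1.** *Assume (U) or (W). There is a covariant monic system $(B_a)$ such that*
$$\mathcal Q(u,v)=\int_Xu\,Lv\,d\mu-\sum_{\nu\in\mathcal I}\kappa_\nu\oint B_{\gamma-\nu}u\;B_{\gamma+\nu}v$$
*is a finite, symmetric, conformally invariant form on $\mathcal C$. On the half-space the $B_a$ are constant multiples of Case's operators.*

For $u\in\mathcal C$ put
$$\mathcal E(u)=\mathcal Q(u,u),\qquad f_\nu=B_{\gamma-\nu}u,\qquad \mathbf f=(f_\nu)_{\nu\in\mathcal I},\qquad |\mathbf f|_t^2=\sum_\nu\|f_\nu\|^2_{H^{\nu+t}}.$$
Let $\tau=2$ if $h_{(1)}=0$, and $\tau=1$ otherwise.

**Theorem 2 (main theorem).** *Assume (U) or (W). There is a constant $C$ such that the following hold for all $u\in\mathcal C$, with $\mathcal R(u)=|\mathbf f|^2_{-\tau/2}+\|u\|^2_{L^2(\mu)}$.*

*(a) We have*
$$\sum_{\nu\in\mathcal I}c_\nu\|f_\nu\|_{H^\nu}^2\le\mathcal E(u)+C\mathcal R(u).$$

*(b) If $\gamma<n/2$, then*
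$$\sum_{\nu\in\mathcal I}c_\nu S_\nu\|f_\nu\|^2_{L^{q_\nu}(M)}\le\mathcal E(u)+C\mathcal R(u).$$
*On every such manifold, each coefficient on the left of (a) and (b) is optimal, whatever the value of $C$.*

*(c) Suppose that the quadratic form of $L_+=r^{2k-w}Lr^{w}$ is positive on $H^k(X,g_+)\setminus\{0\}$. Then $\|u\|^2_{L^2(\mu)}$ may be omitted from $\mathcal R$. Moreover, there is a conformally invariant quadratic form $\mathbf P$ such that*
$$\mathcal E(u)\ge\mathbf P(\mathbf f),\qquad \Big|\mathbf P(\mathbf f)-\sum_\nu c_\nu\|f_\nu\|^2_{H^\nu}\Big|\le C|\mathbf f|^2_{-\tau/2},$$
*and $\mathcal E(u)=\mathbf P(\mathbf f)$ if and only if $Lu=0$. If in addition $g_+$ is Einstein and $2\gamma\le n$, then*
$$\mathbf P(\mathbf f)=\sum_\nu c_\nu\oint f_\nu P_{2\nu}f_\nu,$$
*where $P_{2\nu}$ is the fractional GJMS operator of Graham and Zworski.*

The last assertion recovers the inequality of [FLY], in our normalization. As a check on the constants, $\gamma=5/2$ gives $(c_{5/2},c_{3/2},c_{1/2})=(8/3,8,12)$. This agrees with [CL], where the second-order boundary operator is twice ours.

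The passage from (a) to (b) uses the following result.

**Theorem 3.** *Let $(M^n,h)$ be a closed manifold and let $0<\nu<n/2$ be real. There is a constant $C$ such that*
$$S_\nu\|f\|^2_{L^{q_\nu}}\le\|f\|^2_{H^\nu}+C\|f\|^2_{H^{\nu-1}}\qquad\text{for all }f\in H^\nu(M).$$

To my knowledge, the following are new:

* Theorem 2(b) on general manifolds, for every $k\ge2$, with or without weight.
* Theorem 1 without the Einstein condition in case (W) for $\gamma>2$, and for arbitrary boundaries in the critical dimensions $n+1=2k\ge6$.
* Theorem 3 for non-integer ν.

The remainder constants $C$ are not explicit.

## 2. The operator near the boundary

For integer $m$, $L$ is the GJMS operator of $g+r^2g_{S^m}$, acting on functions on $X$. The GJMS operators have universal formulas with coefficients rational in the dimension and poles only at integers [GJMS, FG]. For real $m$, $L$ is defined by rational continuation in $m$, with $n$ and $k$ fixed [CC, §3]. We use the following known facts; see [FG, GZ] and [CC, §3].

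* $L$ is formally self-adjoint for $d\mu$, and $\hat L=e^{(w-2k)\omega}Le^{-w\omega}$.
* $L_+=r^{2k-w}Lr^w$ is a universal polynomial expression in the connection and curvature of $g_+$, with leading part $(-\Delta_{g_+})^k$.
* If $\operatorname{Ric}(g_+)=-ng_+$, then
$$L_+=\Pi(\square),\qquad \square=-\Delta_{g_+}-\tfrac{n^2}4,\qquad \Pi(\lambda)=\prod_{\nu\in\mathcal I}(\lambda+\nu^2).\tag{1}$$

Call $g$ *even* if $h_{(j)}=0$ for odd $j<2\gamma$ and, when $m=0$, also $\operatorname{tr}_hh_{(2\gamma)}=0$. Natural operators have three elementary properties.

**(N1)** They are closed under composition and adjoints. Those of weight 0 are constants. One of weight $j\ge1$ involves only the $h_{(i)}$ with $i\le j$, and it involves $h_{(j)}$ only through a multiple of its trace. The last point follows from $O(n)$-invariance.

**(N2)** On the half-space, a natural operator of weight $j$ equals $c(-\Delta)^{j/2}$, with $c=0$ for odd $j$. In general it equals $c\Lambda^j$ plus a differential operator of order at most $j-\tau$. Indeed, at the centre of $h$-normal coordinates, coefficients of degree 0 have their flat values, and coefficients of degree 1 are linear in $h_{(1)}$.

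**(N3)** If $g$ is even, natural operators of odd weight $j\le2\gamma$ vanish. Indeed, invariance under $x\mapsto-x$ forces each term to contain an even total number of $x$-derivatives. Each term therefore contains some $h_{(i)}$ with $i$ odd, and (N1) applies.

Fix $\varepsilon>0$ such that $(2\gamma,2\gamma+\varepsilon)$ contains no point of $\mathbb Z\cup(\mathbb Z-m)$. Put $\theta=r\partial_r$ and $J=dv_{h_r}/dv_h$. All remainder estimates in the expansions below persist after applying θ and $\partial_x$.

In the collar, $L_+$ is a polynomial in θ and $r\partial_x$. Its coefficients are polynomials in $h_r^{-1}$ and the $\theta^i(r\partial_x)^\beta h_r$. Taylor expansion therefore gives
$$\mathcal L:=Jr^{2k}L\sim\sum_{j\ge0}r^jp_j(\theta),$$
where $p_j(s)$ is a polynomial in $s$ whose coefficients are natural of weight $j$. By (1), on the half-space
$$\mathcal L=\prod_{\nu\in\mathcal I}\big(\nu^2-(\theta-\gamma)^2-r^2\Delta_x\big).\tag{2}$$
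Hence $p_0(s)=\prod_\nu(\nu^2-(s-\gamma)^2)$ and $-p_0'(\gamma+\nu)=\kappa_\nu$.

The operator $\mathcal L$ is symmetric for the measure $r^{-2\gamma-1}dr\,dv_h$, for which the adjoint of θ is $2\gamma-\theta$. Thus
$$p_j(s)^*=p_j(2\gamma-j-s).\tag{3}$$

**Lemma 4.** *If $a\in\mathcal A$ and $a+j\le2\gamma$, then $p_j(a)=0$. Consequently $\mathcal Lv=O(r^{2\gamma+\varepsilon})$ and $uLv\in L^1(\mu)$ for $u,v\in\mathcal C$.*

*Proof.* In case (U), $L$ has smooth coefficients. So $\mathcal L(r^af)=O(r^{2k})$ for $f\in C^\infty(M)$, which is the claim.

In case (W), (N1) lets us replace $h_r$ by an even polynomial in $r$, and (N3) lets us assume that $j$ is even. Replace $m$ temporarily by a large integer. Then $dr^2+h_r+r^2g_{S^m}$ extends to a smooth metric on the product of $M$ with a ball in $\mathbb R^{m+1}$, and $r^{2i}f$ is a smooth function there. So $L(r^{2i}f)$ is bounded, which means
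$$p_j(2i)=0\qquad\text{if }2i+j<2k.$$
These identities are rational in $m$, so they hold for the original $m$. This proves the claim for $a=2i$.

If $a=1-m+2i$, then $a'=2\gamma-j-a$ is a nonnegative even integer with $a'+j<2k$. By (3), $p_j(a)^*=p_j(a')=0$. ∎

**Lemma 5 (Green's formula).** *For $u,v\in\mathcal C$,*
$$\Omega(u,v):=\int_X(uLv-vLu)\,d\mu=-\sum_{\substack{a,b\in\mathcal A,\ j\in\mathbb N_0\\a+b+j=2\gamma}}\oint u_a\,p_j'(b)v_b .$$

*Proof.* Let $\chi_t=\chi(r/t)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. By Lemma 4 and self-adjointness in the interior,
$$\Omega(u,v)=\lim_{t\to0}\int_X u\,[\chi_t,L]v\,d\mu.\tag{4}$$
Insert the expansions of $u$, $v$ and $\mathcal L$. With $e=a+b+j-2\gamma$, the term indexed by $(a,b,j)$ contributes
$$-t^{e}\sum_{l\ge1}\frac1{l!}\Big(\int_0^\infty r^e\,\theta^l\chi\,\frac{dr}r\Big)\oint u_a\,p_j^{(l)}(b)v_b .$$
The terms with $e>0$ and the remainders tend to zero. The terms with $e<0$ sum to zero, because the limit exists. For $e=0$, the radial integral is 1 if $l=1$ and 0 otherwise. ∎

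## 3. Proof of Theorem 1

Any two monic systems are related by a unitriangular matrix of natural operators. For any monic system $(Z_a)$, the map $u\mapsto(Z_au)_a$ is onto $C^\infty(M)^{\mathcal A}$. We first find a covariant monic system and then correct it.

### Step 1. Even metrics

As in [C3], we use the formal solutions of scattering theory [GZ]. We have
$$\Delta_{g_+}=\theta^2-n\theta+(\theta\log J)\theta+r^2\Delta_{h_r}.$$
Let $g$ be even. By (N3), the expansion of this operator has no odd terms of order at most $2\gamma$.

For $a=\gamma\pm\nu$ put $\lambda_a=-\nu^2$. Given $f\in C^\infty(M)$, there is a unique expression
$$\mathsf F_af=r^a\Big(f+\sum_{0<2i\le2\gamma-a}r^{2i}f^{(i)}\Big)$$
such that
$$(\square-\lambda_a)(r^{-w}\mathsf F_af)=O(r^{n/2+\gamma+\varepsilon}).\tag{5}$$
Indeed, solving for $f^{(i)}$ requires division by $4i(i\pm\nu)$, which is nonzero because $\nu\notin\mathbb Z$. The map $f\mapsto f^{(i)}$ is natural of weight $2i$. Define a monic system $(Y_a)$ by
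$$u=\sum_{a\in\mathcal A}\mathsf F_a(Y_au)+O(r^{2\gamma+\varepsilon}).$$

Suppose that $h_{(j)}=0$ for all odd $j\le2\gamma$, and pass to another geodesic representative of $g_+$. By [G, Lemma 2.1], the new metric has the same property, and the functions $\hat r/r$ and $\hat x$ are even in $r$ modulo $o(r^{2\gamma})$. This change preserves $\mathcal C$ and the form of $r^{-w}\mathsf F_af$, and condition (5) depends only on $g_+$. By uniqueness, $(Y_a)$ is covariant under such changes.

In case (W) we set $Z_a=Y_a$.

### Step 2. Arbitrary metrics in case (U)

Here $\mathcal A=\{0,\dots,2k-1\}$. The following lemma is due to Gover and Peterson [GP]. We include a version of their construction for completeness.

**Lemma 6.** *In case (U) there is a covariant monic system $(\tilde Z_j)$.*

*Proof.* Let $d=n+1$, so that $w=k-d/2$. We use three conformally invariant objects of tractor calculus [BEG]: the operator $\mathbf D$, which lowers conformal weight by one, the canonical tractor $\mathbf X$, and the normal tractor $\mathbf N$ of $M$. For $j<k$ put
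$$\delta_ju=\mathbf N^{\otimes j}\cdot\mathbf D^ju|_M.$$

For $j\ge k$ we use the ambient metric. Let $Q$ be the defining function of the cone. A density $u$ of weight $w$ has a homogeneous extension $\tilde u$ with $\tilde\Delta\tilde u=O(Q^{k-1})$, unique modulo $O(Q^k)$ [GJMS]. The restriction $\mathbf T$ of $\tilde\nabla^k\tilde u$ to the cone is a tractor of weight $w-k$ [ČG]. It involves at most $k-1$ derivatives of the ambient metric, and these are conformally determined under (U). For $k\le j\le2k-1$ put
$$\delta_ju=\mathbf N^{\otimes j}\cdot\mathbf D^{j-k}\mathbf T|_M .$$

Changing $\tilde u$ by $Q^k\phi$ changes $\mathbf T$ by a multiple of $\mathbf X^{\otimes k}\phi$, where φ has weight $w-2k$. By scaling, the resulting change in $\delta_ju$ is $\sum_iT_i(\partial_r^i\phi|_M)$, with $T_i$ natural of weight $j-2k-i<0$. It is therefore zero. Thus each $\delta_j$ is well defined, natural and covariant.

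It remains to show that the coefficient of $u_j$ in $\delta_ju$ is nonzero. It is a constant, so we compute it on the half-space with $u=r^j$. There $\mathbf N$ extends to a parallel tractor $\mathbf I$, and on densities of weight $w'$,
$$\mathbf I\cdot\mathbf D=(e-2)\partial_r-r\Delta,\qquad e=d+2w'.$$
Successive applications of $\mathbf I\cdot\mathbf D$ to $r^j$, starting at weight $w'$, produce the factors
$$\alpha_i(e)=(j-i)(e-1-j-i),\qquad i=0,\dots,j-1.$$
For $j<k$, all of these are nonzero at $e=2k$.

Let $k\le j\le2k-1$. In the standard ambient coordinates $(t,\varrho)$, the density $r^j$ of weight $w'$ has the harmonic extension $t^{w'}\sum_{2i\le j}b_i\varrho^ir^{j-2i}$, where $b_0=1$ and
$$(i+1)(e-2-2i)\,b_{i+1}=-(j-2i)(j-2i-1)\,b_i.$$
Only $b_0,\dots,b_{k-1}$ can occur, so this extension is continuous in $e$ at $e=2k$.

The ambient derivative $\partial_{\mathbf I}$ preserves harmonicity, and $\mathbf I\cdot\mathbf D=(e-2)\partial_{\mathbf I}$ on harmonic functions of weight $w'$. Hence the coefficient we want is
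$$\lim_{e\to2k}\ \prod_{i=0}^{k-1}\frac{\alpha_i(e)}{e-2-2i}\ \prod_{i=k}^{j-1}\alpha_i(e).$$
The numerator has exactly one simple zero at $e=2k$, from $i=2k-1-j$. So does the denominator, from $i=k-1$. The limit is nonzero, and dividing $\delta_j$ by it gives $\tilde Z_j$. ∎

We now normalize this system so that it agrees with $(Y_a)$ in the model cases.

*Suppose $2\gamma\le n$.* For a metric $h$ on $M$, let
$$g[h]=dr^2+h+r^2h_{(2)}+\dots+r^{2k-2}h_{(2k-2)}$$
be the truncated Fefferman–Graham expansion. Its coefficients are natural in $h$, since $2k-2<n$ [FG]. On $g[h]$ write $Y_a=\sum_bT_{ab}[h]\tilde Z_b$.

If $h$ is changed conformally, the new geodesic representative of $r^{-2}g[h]$ is even and satisfies the Einstein equation to the same order. It therefore agrees with $g[\hat h]$ through order $2k-1$. Both $Y$ and $\tilde Z$ are covariant under this change, so the $T_{ab}[h]$ are conformally covariant operators of $(M,h)$. For arbitrary $g$ define
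$$Z_a=\sum_bT_{ab}[h]\tilde Z_b.$$
This is a covariant monic system.

If $g_+$ is Einstein, then $g$ agrees with $g[h]$ through order $2\gamma$, apart from a trace-free term $r^nh_{(n)}$ when $n=2\gamma$ [FG]. In that case $g$ is even, and $Z=Y$ by (N1).

*Suppose $2\gamma>n$.* Put $Z=\tilde Z$. We again have $Z=Y$ on the half-space. Indeed, an off-diagonal entry of the matrix relating the two systems is a Möbius covariant operator $c\Delta^l$ on densities of weight $\gamma-b-n/2$, with $b\in\mathbb Z$. For $l\ge1$, $\Delta^l$ is Möbius covariant only at weight $l-n/2$. Since $\gamma\notin\mathbb Z$, we get $c=0$.

### Step 3. Symmetry

In both cases we now have a covariant monic system $(Z_a)$. By Lemma 5,
$$\Omega(u,v)=\sum_{a,b\in\mathcal A}\oint Z_au\;H_{ab}Z_bv,$$
where $H_{ab}$ is natural of weight $2\gamma-a-b$ and $H_{\gamma-\nu,\gamma+\nu}=\kappa_\nu$. In particular, $H_{ab}=0$ if $a,b>\gamma$.

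The data $Z_au$ and $Z_bv$ can be prescribed freely. Skew-symmetry of Ω therefore gives $H_{ab}^*=-H_{ba}$. Conformal invariance of Ω shows that $H_{ab}Z_b$ is covariant, with values in densities of weight $-n-(w-a)=w-(2\gamma-a)$.

For $a=\gamma-\nu$ define
$$B_{\gamma-\nu}=Z_a,\qquad B_{\gamma+\nu}=\frac1{\kappa_\nu}\Big(\sum_{b>\gamma}H_{ab}Z_b+\frac12\sum_{b<\gamma}H_{ab}Z_b\Big).$$
This is a covariant monic system, and
$$\Omega(u,v)=\sum_\nu\kappa_\nu\oint\big(B_{\gamma-\nu}u\,B_{\gamma+\nu}v-B_{\gamma-\nu}v\,B_{\gamma+\nu}u\big).$$
So $\mathcal Q$ is symmetric. Each of its terms is conformally invariant.

### Step 4. The Einstein case

We claim that
$$B_a=Y_a\quad\text{on the half-space, and whenever $g_+$ is Einstein and $2\gamma\le n$.}\tag{6}$$
In these cases $Z=Y$, so it suffices to prove that $H_{ab}=0$ for $a+b<2\gamma$.

If $a=b$, the weight $2\gamma-2a$ is not an even integer, and $H_{aa}=0$ by (N3).

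If $a\ne b$, then $\lambda_a\ne\lambda_b$. Put $v=r^{-w}\mathsf F_af$ and $v'=r^{-w}\mathsf F_bf'$, with $f,f'$ compactly supported. By (1) and (4),
$$\oint fH_{ab}f'=\lim_{t\to0}\int v\,[\chi_t,\Pi(\square)]v'\,dv_{g_+}.$$
Use $[\chi_t,\square^l]=\sum_{i<l}\square^i[\chi_t,\square]\square^{l-1-i}$, integrate by parts, and apply (5). Since $v,v'=O(r^{n/2-\gamma})$ and the integrands are supported in $t\le r\le2t$, the integral equals
$$\frac{\Pi(\lambda_a)-\Pi(\lambda_b)}{\lambda_a-\lambda_b}\int v\,[\chi_t,\square]v'\,dv_{g_+}+O(t^\varepsilon).$$
Both $\lambda_a$ and $\lambda_b$ are roots of Π. This proves (6).

On the half-space, Case's operators are constant multiples of the $Y_a$ by [C3, Propositions 3.2 and 3.3]. Theorem 1 is proved. ∎

## 4. Proof of Theorem 2(a) and (c)

Let $\mathcal H=\{z:r^{-w}z\in H^k(X,g_+)\}$, with the induced norm. The space $C_c^\infty(X)$ is dense in $\mathcal H$. The form $\mathfrak a(z,z')=\int zLz'\,d\mu$ extends continuously to $\mathcal H$, because it is the form of $L_+$ evaluated on $r^{-w}z$ and $r^{-w}z'$. Also, $\mathcal H$ embeds continuously in $L^2(\mu)$.

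**Lemma 7.** *There are $c,C>0$ such that*
$$\mathfrak a(z,z)\ge c\|z\|_{\mathcal H}^2-C\|z\|^2_{L^2(\mu)}.$$
*If $\mathfrak a$ is positive on $\mathcal H\setminus\{0\}$, the last term can be omitted.*

*Proof.* The metric $g_+$ has bounded geometry. Its curvature tensor differs from that of constant curvature $-1$ by $O(r)$, together with all covariant derivatives.

The operator $L_+-\Pi(\square)$ has order less than $2k$ and vanishes on hyperbolic space. So its coefficients and their derivatives are $O(r)$. By integration by parts and Rellich's theorem, its form is compact on $H^k(X,g_+)$.

The essential spectrum of $\square$ is $[0,\infty)$ [M], and $\Pi>0$ there. Hence $\Pi(\square)\ge c(1-\Delta_{g_+})^k$ modulo an operator of finite rank.

Thus $\mathfrak a$ is the sum of a coercive form and a compact form. Both assertions follow by the usual weak compactness argument. ∎

The next lemma produces an extension whose energy is the Euclidean one up to lower-order terms.

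**Lemma 8.** *For all smooth data $\mathbf f$ there is $U\in\mathcal C$, depending linearly on $\mathbf f$, with $B_{\gamma-\nu}U=f_\nu$ and*
$$\Big|\mathcal E(U)-\sum_\nu c_\nu\|f_\nu\|_{H^\nu}^2\Big|\le C|\mathbf f|^2_{-\tau/2},\tag{7}$$
$$\Big|\int zLU\,d\mu\Big|\le C\|z\|_{\mathcal H}|\mathbf f|_{-\tau}\quad(z\in\mathcal H),\qquad \|U\|_{L^2(\mu)}\le C|\mathbf f|_{-k}.\tag{8}$$

*Proof.* **The extension.** Let $\mathcal L^0=\sum r^jp_j^0(\theta)$ and $B_a^0$ be the half-space operators with $-\Delta_x$ replaced by $\Lambda^2$. Let η be a cutoff in $r$, supported in the collar and equal to 1 near $M$. For smooth $\phi=(\phi_\nu)$ put
$$U=\eta(r)\sum_\nu\frac{2^{1-\nu}}{\Gamma(\nu)}\,r^\gamma K_\nu(r\Lambda)\Lambda^\nu\phi_\nu,$$
where $K_\nu$ is the modified Bessel function. By (2) and Bessel's equation, $\mathcal L^0U=0$ near $M$.

We have
$$\frac{2^{1-\nu}}{\Gamma(\nu)}K_\nu(t)=t^{-\nu}(1+\cdots)+\sigma_\nu t^\nu(1+\cdots),$$
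where both series are even and satisfy the flat recursion of Step 1. Hence $U\in\mathcal C$, and by (6),
$$B^0_{\gamma-\nu}U=\phi_\nu,\qquad B^0_{\gamma+\nu}U=\sigma_\nu\Lambda^{2\nu}\phi_\nu.$$

Both $(B_aU)_{a<\gamma}$ and $(B^0_aU)_{a<\gamma}$ arise from $(U_a)_{a<\gamma}$ by unitriangular matrices whose $(a,b)$ entries have order at most $a-b$. So there is a unique φ with $B_{\gamma-\nu}U=f_\nu$ for all ν, and $|\phi|_t\asymp|\mathbf f|_t$ for each $t$.

**The boundary terms.** The Bessel series gives $\|U_b\|_{H^{\gamma-b+t}}\le C|\phi|_t$ for $b\in\mathcal A$. By (N2),
$$\|(B_a-B_a^0)U\|_{H^{\gamma-a+t}}\le C|\mathbf f|_{t-\tau}.$$
Taking $a=\gamma\pm\nu$ and $t=\tau/2$ gives
$$\|B_{\gamma+\nu}U-\sigma_\nu\Lambda^{2\nu}f_\nu\|_{H^{-\nu+\tau/2}}\le C|\mathbf f|_{-\tau/2}.$$
Therefore the boundary part of $\mathcal E(U)$ is $\sum c_\nu\|f_\nu\|^2_{H^\nu}+O(|\mathbf f|^2_{-\tau/2})$.

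**The interior terms.** Write $\|\cdot\|_{(s)}$ for the norm of $L^2(dr/r;H^s(M))$. The spectral theorem gives
$$\|r^\beta\varphi(r\Lambda)f\|_{(s)}^2=\|f\|^2_{H^{s-\beta}}\int_0^\infty t^{2\beta}|\varphi(t)|^2\frac{dt}t.\tag{9}$$
Since $K_\nu(t)=O(t^{-\gamma})$ at zero, it follows that
$$\|r^{\beta-\gamma}U\|_{(s)}\le C|\mathbf f|_{s-\beta}\qquad(\beta>\gamma).\tag{10}$$

By (N2), the coefficients of $p_j-p_j^0$ have order at most $j-\tau$. By Lemma 4, applied to $g$ and to the half-space, $p_j-p_j^0$ vanishes at every $a\in\mathcal A$ with $a+j\le2\gamma$. Apply Taylor's formula with remainder of order $r^{2k+2}$. It expresses $\mathcal L-\mathcal L^0$ as a finite sum of terms $r^jD(r)\pi(\theta)$, where:

* $D(r)$ is a smooth family of differential operators on $M$ of order at most $j-\tau$;
* π is a scalar polynomial vanishing at each $a\in\mathcal A$ with $a+j\le2\gamma$.

For the Taylor remainder, $j=2k+2$ and the order is at most $2k$, so both conditions are automatic.

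Each such term contributes to $r^{-\gamma}\mathcal LU$ constant multiples of
$$\eta\,D(r)\Lambda^{-j}\varphi(r\Lambda)\Lambda^\nu\phi_\nu,\qquad \varphi(t)=t^{j-\gamma}\,\pi(t\partial_t)\big(t^\gamma K_\nu(t)\big).$$
All exponents at most $2\gamma$ in the series of $t^\gamma K_\nu$ belong to $\mathcal A$. Hence $\varphi(t)=O(t^{\gamma+\varepsilon})$ at zero, and φ decays exponentially at infinity. Terms containing derivatives of η are smoothing operators applied to φ, supported away from $r=0$. So (9) gives
$$\|r^{-\beta-\gamma}\mathcal LU\|_{(s)}\le C|\mathbf f|_{s+\beta-\tau}\qquad(\beta<\gamma+\varepsilon).\tag{11}$$

Now use the identity
$$\int zLU\,d\mu=\iint(r^{-\gamma}z)(r^{-\gamma}\mathcal LU)\,\frac{dr}r\,dv_h .$$
For $z=U$, take $\beta=\gamma+\varepsilon/2$, with $s=\beta-\tau/2$ in (10) and $s=\tau/2-\beta$ in (11). This gives $|\int ULU\,d\mu|\le C|\mathbf f|^2_{-\tau/2}$ and proves (7).

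For $z\in\mathcal H$, we have $\|r^{-\gamma}z\|_{(0)}\le C\|z\|_{\mathcal H}$ on the collar. So (11) with $\beta=s=0$ gives the first estimate in (8). The second is (10) with $\beta=k$ and $s=0$. ∎

**Proof of (a).** Write $u=U+z$, with $U$ from Lemma 8. Then $z_a=0$ for all $a<\gamma$. Hence $r^{-w}z\in H^{2k}(X,g_+)$ and $\mathcal E(z)=\mathfrak a(z,z)$. By the symmetry of $\mathcal Q$,
$$\mathcal E(u)=\mathcal E(U)+2\int zLU\,d\mu+\mathfrak a(z,z).\tag{12}$$
By Lemma 7 and (8), the last two terms together are at least
$$-C|\mathbf f|^2_{-\tau}-C\|z\|^2_{L^2(\mu)}.$$
Also $\|z\|_{L^2(\mu)}\le\|u\|_{L^2(\mu)}+C|\mathbf f|_{-k}$, and $k\ge\tau/2$. Now (7) gives (a). ∎

**Proof of (c).** Here $\mathfrak a$ is coercive, so no $L^2(\mu)$ term arises in the preceding argument.

Define $\mathbf P(\mathbf f)$ as the infimum of $\mathcal E$ over all $u\in\mathcal C$ with data $\mathbf f$. It is conformally invariant. By (12) and the density of $C^\infty_c(X)$ in $\mathcal H$,
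$$\mathbf P(\mathbf f)=\mathcal E(U)-\|\ell\|_*^2,$$
where $\ell(z)=\int zLU\,d\mu$ and $\|\cdot\|_*$ is the norm dual to $\mathfrak a$. So $\mathbf P$ is quadratic, and its estimate follows from (7) and (8). A function $z$ minimizes (12) exactly when $\mathfrak a(z,\cdot)+\ell=0$, that is, when $Lu=0$.

Suppose that $g_+$ is Einstein and $2\gamma\le n$. By (1) and positivity, no $-\nu^2$ with $\nu\in\mathcal I$ is an eigenvalue of $\square$. By [GZ] and the definition of $P_{2\nu}$, there is a solution of $(\square+\nu^2)v_\nu=0$ with $r^wv_\nu\in\mathcal C$ and
$$r^wv_\nu=\mathsf F_{\gamma-\nu}f_\nu+\mathsf F_{\gamma+\nu}(\sigma_\nu P_{2\nu}f_\nu)+O(r^{2\gamma+\varepsilon}).$$
By (1) and (6), the function $u=\sum_\nu r^wv_\nu$ satisfies $Lu=0$, has data $\mathbf f$, and has $B_{\gamma+\nu}u=\sigma_\nu P_{2\nu}f_\nu$. Hence $\mathbf P(\mathbf f)=\mathcal E(u)=\sum c_\nu\oint f_\nu P_{2\nu}f_\nu$. ∎

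## 5. The exact Sobolev constant

Fix $0<\nu<n/2$ and write $q=q_\nu$. On $\mathbb R^n$ put
$$\operatorname{Def}(F)=\|F\|^2_{\dot H^\nu}-S_\nu\|F\|_{L^q}^2\ge0.$$
The deficit vanishes exactly on the functions
$$V(x)=c\,(\lambda^2+|x-y|^2)^{\nu-n/2},\qquad c\in\mathbb R,\ \lambda>0,\ y\in\mathbb R^n,$$
by [L]. Chen, Frank and Weth [CFW, Theorem 1], extending a theorem of Bianchi and Egnell, proved that
$$\inf_V\|F-V\|^2_{\dot H^\nu}\le C_{n,\nu}\operatorname{Def}(F).\tag{13}$$

We use (13) to absorb the error made in freezing the metric. For this to work, the metric must be frozen at the point where the function concentrates.

**Lemma 9.** *For every $F\in C_c^\infty(B_\delta(0))$ there is $y$ with $|y|\le2\delta$ and*
$$\|(x-y)F\|^2_{\dot H^\nu}\le C\delta^2\operatorname{Def}(F)+C_\delta\|F\|^2_{H^{\nu-1}}.$$
*Here $C$ depends only on $n,\nu$, and $C_\delta$ only on $n,\nu,\delta$.*

*Proof.* By scaling we may take $\delta=1$. By (13), write $F=V+W$ with $\|W\|^2_{\dot H^\nu}\le C\operatorname{Def}(F)$. Let λ and $y$ be the parameters of $V$.

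*Case 1: $\lambda\ge1/4$ or $|y|\ge2$.* A fixed fraction of $\int|V|^q$ lies outside $B_1(0)$, where $V=-W$. Hence
$$\|V\|_{\dot H^\nu}=S_\nu^{1/2}\|V\|_{L^q}\le C\|W\|_{L^q}\le C\|W\|_{\dot H^\nu}.$$
So $\|xF\|^2_{\dot H^\nu}\le C\|F\|_{\dot H^\nu}^2\le C\operatorname{Def}(F)$, and the lemma holds with centre 0.

*Case 2: $\lambda<1/4$ and $|y|<2$.* Translate so that $y=0$. Then $F$ is supported in $B_3(0)$. Let $\zeta(\xi)$ be smooth and radial, zero for $|\xi|\le1$ and one for $|\xi|\ge2$. Put
$$V_1=\zeta(D)V,\qquad \mathcal N=\|F\|_{H^{\nu-1}}+\|W\|_{\dot H^\nu}.$$
Since $F-V_1=(1-\zeta(D))F+\zeta(D)W$, we have
$$\|F-V_1\|_{H^\nu}\le C\mathcal N,\qquad \|V_1\|_{H^{\nu-1}}\le C\mathcal N.$$

The Fourier transform of $V$ is $b|\xi|^{-2\nu}\psi(\lambda|\xi|)$, where $b$ is a constant and $\psi(t)=t^\nu K_\nu(t)$. The function ψ is bounded below by a positive constant on $(0,1]$, and $|\psi|+t|\psi'|\le Ce^{-t/2}$. With $\alpha=n-3-2\nu$, Plancherel's theorem gives
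$$\|xV_1\|^2_{H^\nu}\le Cb^2\int_1^\infty t^\alpha e^{-\lambda t}dt\le Cb^2\int_2^{1/\lambda}t^\alpha dt\le C\|V_1\|^2_{H^{\nu-1}}.$$
For the middle inequality, compare the integral over $[1,2]$ with that over $[2,4]$, and the integral over $[1/\lambda,\infty)$ with that over $[1/(2\lambda),1/\lambda]$.

Finally, let χ be a fixed cutoff equal to 1 on $B_3(0)$. Then $xF=\chi xV_1+\chi x(F-V_1)$, so $\|xF\|_{H^\nu}\le C\mathcal N$. ∎

Fix a small radius $R>0$, less than half the injectivity radius of $M$. For $f\in C_c^\infty(B_R(p))$ and normal coordinates $x$ at $p$, put $F=(\det h)^{1/(2q)}f$. Then $\|F\|_{L^q(\mathbb R^n)}=\|f\|_{L^q(M)}$. The $H^s$ norms of $f$ and $F$ are comparable, and so are $\|F\|_{H^\nu}$ and $\|F\|_{\dot H^\nu}$, uniformly in $p$.

**Lemma 10.** *Uniformly in $p$,*
$$\Big|\,\|f\|^2_{H^\nu(M)}-\|F\|^2_{\dot H^\nu}\Big|\le C\big(\|xF\|^2_{\dot H^\nu}+\|F\|^2_{H^{\nu-1}}\big).$$

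*Proof.* By Seeley's theorem [S], $\|f\|^2_{H^\nu}=\langle F,AF\rangle$ for a classical pseudodifferential operator $A$ of order $2\nu$, with symbol bounds uniform in $p$.

Since $h_{ij}=\delta_{ij}+O(|x|^2)$, the principal symbol of $A$ minus $|\xi|^{2\nu}$ vanishes to second order at $x=0$. The symbol of order $2\nu-1$ is linear in the first derivatives of $h_{ij}$, so it vanishes at $x=0$. Taylor's formula and one commutation give, as forms on $C^\infty_c(B_R(0))$,
$$A=(1-\Delta)^\nu+\sum_{i,j} x_iA_{ij}x_j+\sum_i x_iA_i+A_0,$$
where $A_{ij}$, $A_i$ and $A_0$ have orders $2\nu$, $2\nu-1$ and $2\nu-2$. The claim follows from the Cauchy–Schwarz inequality and the bound
$$0\le(1+|\xi|^2)^\nu-|\xi|^{2\nu}\le C(1+|\xi|^2)^{\nu-1}.\qquad∎$$

**Proof of Theorem 3.** First let $0\ne f\in C_c^\infty(B_\delta(p_0))$, with δ small. Fix a smooth embedding Φ of $M$ into a Euclidean space, and set
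$$\mathfrak m(p)=\|(\Phi-\Phi(p))f\|_{H^\nu(M)}.$$
In a normal chart of radius $R$, we have $\Phi(x)-\Phi(y)=G(x,y)(x-y)$, where the matrix $G$ is smooth and has a smooth left inverse. So whenever $\operatorname{supp}f\subset B_R(p)$ and $|y|\le R$,
$$\mathfrak m(\exp_py)\asymp\|(x-y)F\|_{\dot H^\nu},\tag{14}$$
with uniform constants. In particular, scaling gives $\mathfrak m(p_0)\le C\delta\|f\|_{H^\nu}$.

Choose $p$ minimizing $\mathfrak m$ on $M$. Then
$$|\Phi(p)-\Phi(p_0)|\,\|f\|_{H^\nu}\le\mathfrak m(p)+\mathfrak m(p_0)\le C\delta\|f\|_{H^\nu}.$$
Thus $f$ is supported in $B_{C_1\delta}(p)$, with $C_1$ independent of $f$ and δ. Assume that $2C_1\delta<R$.

Work in normal coordinates at $p$, and take $y$ from Lemma 9. By (14) and the minimality of $p$,
$$\|xF\|^2_{\dot H^\nu}\le C\mathfrak m(p)^2\le C\mathfrak m(\exp_py)^2\le C\delta^2\operatorname{Def}(F)+C_\delta\|f\|^2_{H^{\nu-1}}.$$
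Lemma 10 now gives
$$\|f\|^2_{H^\nu}-S_\nu\|f\|^2_{L^q}\ge(1-C\delta^2)\operatorname{Def}(F)-C_\delta\|f\|^2_{H^{\nu-1}}.$$
Fix δ with $C\delta^2\le1$. The theorem then holds for functions supported in any ball of radius δ.

For general smooth $f$, choose finitely many smooth $\chi_i$, supported in such balls, with $\sum\chi_i^2=1$. The triangle inequality in $L^{q/2}$ gives $\|f\|^2_{L^q}\le\sum\|\chi_if\|^2_{L^q}$. Moreover,
$$\sum_i\chi_i\Lambda^{2\nu}\chi_i=\Lambda^{2\nu}-\tfrac12\sum_i[\chi_i,[\chi_i,\Lambda^{2\nu}]],$$
and the double commutators have order $2\nu-2$. Summing the local inequalities proves the theorem for smooth $f$. The general case follows by density. ∎

**Proof of Theorem 2(b) and of optimality.** Apply Theorem 3 to each $f_\nu$ in (a). The additional error is at most $C|\mathbf f|^2_{-1}\le C|\mathbf f|^2_{-\tau/2}$. This proves (b), including the version without the $L^2(\mu)$ term in (c).

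For optimality, fix $\nu\in\mathcal I$. Take a sequence of data whose only nonzero component is $f_\nu$, with $f_\nu\rightharpoonup0$ weakly in $H^\nu$. For the extensions $U$ of Lemma 8, Rellich's theorem gives
$$\mathcal R(U)\to0,\qquad \mathcal E(U)=c_\nu\|f_\nu\|^2_{H^\nu}+o(1).$$
Taking $\|f_\nu\|_{H^\nu}=1$ shows that $c_\nu$ is optimal in (a).

For (b), fix $F\in C_c^\infty(\mathbb R^n)$, let $f_\nu$ correspond in a normal chart to $t^{\nu-n/2}F(x/t)$, and let $t\to0$. Then $f_\nu\rightharpoonup0$ and $\|f_\nu\|_{L^q}=\|F\|_{L^q}$. By Lemma 10, $\|f_\nu\|_{H^\nu}\to\|F\|_{\dot H^\nu}$. Any admissible coefficient is therefore at most $c_\nu\|F\|^2_{\dot H^\nu}/\|F\|^2_{L^q}$. The infimum of this quantity over $F$ is $c_\nu S_\nu$. ∎

## 6. The weighted case needs a hypothesis on the boundary

For $m\ne0$, the Dirichlet form need not exist on an arbitrary manifold with boundary.

**Proposition 11.** *Let $\gamma\in(1,2)\setminus\{3/2\}$. Suppose that $M$ is a torus and that, near $M$,*
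$$g=dr^2+\sum_i e^{2\alpha_ir}dx_i^2,\qquad \sum_i\alpha_i=0,\quad \alpha\neq0.$$
*If $u\in C^\infty(\overline X)+r^{1-m}C^\infty(\overline X)$ and $u|_M\not\equiv0$, then $uLu\notin L^1(\mu)$.*

*Proof.* Put $N=n+1+m\notin\mathbb Z$. The Ricci eigenvalues of $g+r^2g_{S^m}$ are $-|\alpha|^2$ in the $r$-direction, $-m\alpha_i/r$ in the $x_i$-direction, and 0 on the sphere. So the trace $\mathsf J$ of its Schouten tensor $\mathsf P$ is constant, and
$$|\mathsf P|^2=\frac{m^2|\alpha|^2}{(N-2)^2r^2}+\text{const}.$$
Here $L$ is the Paneitz operator of this warped product:
$$L=\Delta^2+\operatorname{div}\big((4\mathsf P-(N-2)\mathsf J)\nabla\,\cdot\,\big)+\tfrac{N-4}2\big(-\Delta\mathsf J-2|\mathsf P|^2+\tfrac N2\mathsf J^2\big),$$
with $\Delta=\partial_r^2+mr^{-1}\partial_r+\Delta_{h_r}$.

On a smooth function, the first two terms give a multiple of $r^{-3}$ plus $O(r^{-1})$. The part of $u$ in $r^{1-m}C^\infty$ contributes only non-integer powers of $r$. Hence the coefficient of $r^{-2}$ in $Lu$ is
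$$-\frac{(N-4)m^2|\alpha|^2}{(N-2)^2}\,u|_M.$$
Since $m-2<-1$, the function $r^m|uLu|$ is not integrable near any boundary point where $u\ne0$. ∎
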